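# Solutions with any number of positive and negative bubbles in every planar domain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang's existence theorem for $m$-bubble solutions of $-\Delta u=\lambda u|u|^{p-2}e^{|u|^p}$ assumes a stable critical point of the Kirchhoff–Routh function. In a general domain this hypothesis is known to hold only for $m\le4$. We remove it for all $p\in(0,2)\setminus\{1\}$. Every smooth bounded planar domain carries solutions with $n_+$ positive and $n_-$ negative bubbles whenever $(n_+-n_-)^2<n_++n_-$. Equality is allowed if $p<1$, and the resulting range is optimal. If the domain is not simply connected, there is no restriction on $n_\pm$. The proof also applies to the Lane–Emden equation with large exponent.

## 1. Introduction

Let $\Omega\subset\mathbb R^2=\mathbb C$ be a smooth bounded domain, and consider
$$-\Delta u=\lambda u|u|^{p-2}e^{|u|^p}\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega .\tag{1.1}$$
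A *solution* is a function $u\in C^1(\overline\Omega)$ vanishing on $\partial\Omega$, for which the right side is in $L^1_{loc}(\Omega)$ and the equation holds in distributions.

Let $G(x,y)=-\frac1{2\pi}\log|x-y|+H(x,y)$ be the Green function, and let $\mathcal F$ be the set of $m$-tuples of distinct points of $\Omega$. Fix signs $a_1,\dots,a_m\in\{\pm1\}$ and put $q=\sum a_i$. For $\xi\in\mathcal F$ set
$$M_{ii}=H(\xi_i,\xi_i),\qquad M_{ij}=a_ia_jG(\xi_i,\xi_j)\ \ (i\ne j),\qquad \ell_i=\sum_jM_{ij},\qquad \varphi=\sum_i\ell_i .$$
Thus $\varphi$ is the Kirchhoff–Routh function.

For small $\lambda$, let $\gamma$ be the large root of $p\lambda\gamma^{2(p-1)}e^{(1-p/2)\gamma^p}=1$, and put $L=p\gamma^p\asymp|\log\lambda|$. For $v=p\gamma^{p-1}u$, equation (1.1) becomes
$$-\Delta v=F'(v),\qquad F(t)=\exp\Big(\frac L2+L\,\frac{|t/L|^p-1}{p}\Big).\tag{1.2}$$
The energy of a solution is
$$\beta_\lambda=\frac{\lambda p}2\Big(\int_\Omega(e^{|u|^p}-1)\Big)^{\frac{2-p}p}\Big(\int_\Omega|u|^pe^{|u|^p}\Big)^{\frac{2(p-1)}p}.$$

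### Previous results

Zhang [Z, Theorem 1.1] assumes that $\varphi$ has a $C^1$-stable critical point. He obtains solutions with $m$ bubbles of signs $a_i$, with one-sided second order bounds for $\beta_\lambda$. Suitable critical points are known in these cases:

- equal signs, in domains that are not simply connected [DKM] and in dumbbells [EGP];
- alternating signs and any $m$, in axially symmetric domains [BPW];
- alternating signs and $m\le4$, in any domain [EMP, BP].

Kuhl [K] treats arbitrarily many vortices in general domains, but his hypotheses exclude strengths $\pm1$. For the Lane–Emden equation, Battaglia, Ianni and Pistoia [BIP] construct, in symmetric domains, clusters of one positive and $k$ negative bubbles for $k=4,5$. They leave $k=3$ open. I know of no existence result for $m\ge5$ bubbles valid in every domain.

The obstacle is resonance. Write $q_I=\sum_{i\in I}a_i$. If $q_I^2=|I|$, the points indexed by $I$ can collapse while $\varphi$ stays bounded. Three points of one sign and one of the other form such a set, and every mixed sign pattern with $m\ge5$ contains one.

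### New results

**Theorem 1.** *Let $p\in(0,2)\setminus\{1\}$, and assume one of the following:*

- **(A)** *$\Omega$ is not simply connected;*
- **(B)** *$q^2<m$, or $m=1$;*
- **(C)** *$q^2=m$ and $p<1$.*

*Then for every small $\lambda>0$ there are a solution $u_\lambda$ of (1.1), a point $\xi\in\mathcal F$ and scales $\delta_i>0$ such that $v=p\gamma^{p-1}u_\lambda$ has the following properties as $\lambda\to0$.*

**(i)** *For constants $c,N_0>0$ we have $\operatorname{dist}(\xi_i,\partial\Omega)\ge c$ and $|\xi_i-\xi_j|\ge L^{-N_0}$ for $i\neq j$. Also $\log\delta_i=-L/4+O(\log L)$ and $a_iv(\xi_i)=L+O(\log L)$. Moreover*
$$a_i[v(\xi_i+\delta_iy)-v(\xi_i)]\to-2\log(1+|y|^2)\quad\text{locally uniformly},$$
$$F(v)-\sum_i\frac{8\delta_i^2}{(\delta_i^2+|x-\xi_i|^2)^2}\to0\quad\text{in }L^1(\Omega).$$

**(ii)** *Take a sequence along which $\xi$ converges. Let $x_1,\dots,x_n$ be the distinct limits of the $\xi_i$, and let $q_j$ be the sum of the signs of the centres tending to $x_j$. Exactly $q_j^2$ centres tend to $x_j$. The point $(x_j)$ is critical for $\sum q_j^2H(x_j,x_j)+\sum_{j\ne k}q_jq_kG(x_j,x_k)$, and*
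$$v\to v_0:=8\pi\sum_j q_jG(\cdot,x_j)\quad\text{in }C^1_{loc}(\overline\Omega\setminus\{x_1,\dots,x_n\}).$$

**(iii)** *With $\operatorname{Var}\ell=\frac1{2m^2}\sum_{i,j}(\ell_i(\xi)-\ell_j(\xi))^2$,*
$$\beta_\lambda=4\pi m\Big[1+(1+o(1))\frac{4(p-1)}{L^2}\Big(1+\frac{16\pi^2}{2-p}\operatorname{Var}\ell\Big)\Big].$$

**(iv)** *If $q=0$ and $\partial\Omega$ is connected, the closure of $\{x\in\Omega:u_\lambda(x)=0\}$ meets $\partial\Omega$.*

In particular, alternating signs occur **for every $m$ in every domain**. The restriction on $q$ is sharp.

**Theorem 2.** *Let $\Omega$ be the unit disc. If a sequence of solutions satisfies (i) and (ii), then $q^2\le m$. If $q^2=m$, all centres tend to $0$. If $q^2=m>1$, then $\varphi$ has no critical point.*

So for $0<p<1$, a sign pattern is realised in the sense of (i)–(ii) in every domain if and only if $q^2\le m$. Case (C) gives solutions even where $\varphi$ has no critical point. It also shows that merging of centres must be allowed in (ii).

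**Theorem 3.** *Suppose that $\Omega$ is not simply connected or that $q^2\le m$. For all large $L$, the Dirichlet problem for $-\Delta u=|u|^{L-2}u$ has a solution $u=(\sqrt e+o(1))v/L$, where $v$ satisfies (i), (ii) and (iv) with $F(t)=e^{L/2}|t/L|^L$. Moreover $L\int|\nabla u|^2\to8\pi em$.*

In the disc, the signs $(+,-,-,-)$ give a cluster at the origin with $k=3$, the number left open in [BIP].

The case $p=1$ is not covered. Nor is the case $q^2=m>1$, $p>1$ in simply connected domains. We do not claim that $\varphi$ itself always has a critical point when $q^2<m$.

### Method

For $p\ne1$ the mass of a bubble depends on its height. This adds a multiple of $(p-1)L^{-1}\sum\ell_i^2$ to $\varphi$, and this term breaks all resonances, including nested ones (Lemma 2). A linking with twisted coefficients then gives the optimal range of $q$ (Lemma 3).

Since $F''$, and for $p<1$ also $F'$, is unbounded at $0$, the usual contraction argument is not available near the nodal set. We therefore give a complete reduction, independent of [Z].

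Several ingredients are borrowed. Exact radial profiles are used in the blow-up analysis of [DMMT]. Dilations of clusters appear in [BP], and the torus linking in [DKM]. Testing the linearised equation with the bubble follows [EGP]. Section 7 adapts the monotonicity method of Weiss, as used by Soave and Terracini [ST].

### Conventions

We treat Theorem 3 as the case $p=0$ of (1.2), reading $(x^p-1)/p$ as $\log x$. Thus $p\in[0,2)\setminus\{1\}$ and $L\to\infty$. A quantity is *negligible* if it is $O(e^{-cL})$ for some $c>0$. A negligible quantity times $e^{o(L)}$ is negligible. Discs are denoted by $D_r(x)$, and $h(x)=\operatorname{dist}(x,\partial\Omega)$.

We use the standard estimates (cf. [BPW, BP])
$$2\pi H(x,y)=\log(|x-y|+h(x)+h(y))+O(1),\qquad |\nabla_xG(x,y)|\le C/|x-y|.\tag{1.3}$$
We also use the standard boundary blow-up. If $z\in\partial\Omega$ and $r\to0$, then $H(z+rx,z+ry)-\frac1{2\pi}\log r\to\frac1{2\pi}\log|x-y^*|$ in $C^1_{loc}$ of the limiting half-plane, uniformly in $z$. Here $y^*$ is the reflection of $y$.

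## 2. The radial profile

Fix $\theta\in(0,1)$ with $(1-\theta^p)/p>1/2$, so that $F(\theta L)$ is negligible. Let $\zeta$ be smooth and nondecreasing, equal to $0$ below $\theta/2$ and to $1$ above $\theta$. Put $F_0(t)=\zeta(|t|/L)F(t)$ and $f=F_0'$. Since $(\log F)'(t)=(t/L)^{p-1}$ for $t>0$, and $p<2$,
$$|F_0^{(j)}(t+y)|\le CF(\max(|t|,\theta L))\,e^{y^2}\qquad(|t|\le2L,\ y\in\mathbb R,\ 0\le j\le3).\tag{2.1}$$

For $|s|\le L^{3/4}$ let $B=B_s$ be the radial solution of $-\Delta B=f(B^+)$ with $B(0)=L+s$. We write $f(B)$ for $f(B^+)$, and similarly for $F_0$ and $f'$. Put
$$k=(1+s/L)^{p-1},\qquad \delta^2k^2F(L+s)=8,\qquad w(y)=k(B(\delta y)-L-s),\qquad Y=\partial_sB,$$
$$\sigma(s)=\int_{\mathbb R^2}f(B),\qquad E(s)=\int_{\mathbb R^2}\big(\tfrac12Bf(B)-F_0(B)\big).$$
Then $k\to1$ and $\log\delta=-L/4+O(1+|s|)$. Let $b=B/L$, and let $\langle\cdot\rangle$ be the mean for the probability measure $f(B)dx/\sigma$.

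Set $w_0=-2\log(1+|y|^2)$, $Y_0=\frac{1-|y|^2}{1+|y|^2}$ and $r_*=e^{-\theta L/16}$. Under $e^{w_0}dy/\pi$, the variable $(1+|y|^2)^{-1}$ is uniform on $(0,1)$. Hence $w_0$ has mean $-2$ and variance $4$, and
$$\int8e^{w_0}Y_0=0,\qquad\int8e^{w_0}w_0Y_0=8\pi.\tag{2.2}$$

**Lemma 1.** *The following hold uniformly in $s$.*

(a) *$w\to w_0$ and $Y(\delta\,\cdot)\to Y_0$ in $C^1_{loc}$. Both functions are $O(\log(2+|y|))$ and have bounded gradients. For some fixed $\nu>0$,*
$$F(\max(B(x),\theta L))\le C\delta^{-2}(1+|x|/\delta)^{-2-\nu}\qquad(|x|\le\operatorname{diam}\Omega).\tag{2.3}$$

(b) *$f(B)$ is supported in $D_{r_*}$. Outside this disc $B=\mu(s)-\frac{\sigma(s)}{2\pi}\log|x|$ for a number $\mu(s)$, and $B(r_*)=\theta L/4+o(L)$.*

(c) *$\int F_0(B)=\sigma^2/8\pi$, and $\sigma-8\pi\langle b^{1-p}\rangle$ is negligible. Moreover*
$$\sigma\to8\pi,\quad L\sigma'\to-8\pi(p-1),\quad\mu'\to p-2,\quad\mu(0)=O(1),\quad E'=\tfrac12(\mu\sigma'-\mu'\sigma).$$

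*Proof.* We have $-\Delta w=8f(B)/f(L+s)$, and the right side is $8e^w(1+o(1))$ for bounded $w$. This equation and its linearisation give the local convergence.

Since $-rw'(r)$ is nondecreasing, $w\le C_\epsilon-(4-\epsilon)\log(1+|y|)$ for every $\epsilon>0$. For $0<x\le1$ we have $(x^p-1)/p\le(x-1)/\max(1,p)$. Hence $F(B)\le F(L+s)e^{w/\max(1,p)}$ where $B>0$. As $4/\max(1,p)>2$ and $F(\theta L)$ is negligible, (2.3) holds for small $\nu$. In particular $\sigma\to8\pi$. The bound on $w$ also gives $B(r_*)<\theta L/2$, which proves the claim about the support.

A radial function satisfies
$$g(r)=g(0)+\frac1{2\pi}\int_{D_r}\Delta g\,\log\frac r{|x|}\,dx.$$
This formula, (2.3) and Gronwall's inequality give the remaining bounds in (a). Applied to $B$, $Y$ and $Y_0$, it also gives
$$\mu=L+s+\frac\sigma{2\pi}\log\delta+O(1),\qquad\mu'=Y_0(\infty)+\frac{\sigma'}{2\pi}\log\delta+o(1).\tag{2.4}$$
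The value of $B(r_*)$ follows.

The identity $\int F_0(B)=\sigma^2/8\pi$ is Pohozaev's. On $\{b\ge\theta\}$ we have
$$F_0(B)=b^{1-p}f(B),\qquad f'(B)=\Big(b^{p-1}+\frac{p-1}{Lb}\Big)f(B),\qquad b=1+\frac sL+\frac w{kL}.$$
The set $\{b<\theta\}$ contributes negligibly to all integrals below. So $\sigma-8\pi\langle b^{1-p}\rangle$ is negligible. Hence $\sigma(0)=8\pi+O(1/L)$, and (2.4) gives $\mu(0)=O(1)$.

Differentiation gives $\int f(B)Y=\sigma\sigma'/4\pi$ and $\int f'(B)Y=\sigma'$. By dominated convergence and (2.2),
$$L\sigma'\Big(1-\frac{k\sigma}{4\pi}\Big)=L\int(f'(B)-kf(B))Y\to(p-1)\int8e^{w_0}(w_0+1)Y_0=8\pi(p-1).$$
Thus $L\sigma'\to-8\pi(p-1)$, and (2.4) gives $\mu'\to-1+(p-1)$. Finally $E'=\frac12\int(Y\Delta B-B\Delta Y)$, and Green's formula gives the last identity. ∎

Let $s_0=O(1)$ be the zero of $\mu$, and put $\sigma_0=\sigma(s_0)$.

## 3. The reduced function

Let $d(\xi)$ be the minimum of the numbers $h(\xi_i)$ and $|\xi_i-\xi_j|$, $i\ne j$. Put
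$$T(\xi)=1+\log(\operatorname{diam}\Omega/d(\xi)),\qquad\mathcal R=\{\xi\in\mathcal F:T(\xi)<L^{2/3}\}.$$
All estimates below are uniform on $\mathcal R$. There $|M_{ij}|\le CT$ and $|\nabla M_{ij}|\le C/d=e^{o(L)}$. We use the metric
$$|\dot\xi|_\xi^2=\sum_i\frac{|\dot\xi_i|^2}{h(\xi_i)^2}+\sum_{i<j}\frac{|\dot\xi_i-\dot\xi_j|^2}{|\xi_i-\xi_j|^2},$$
for which $T$ is $1$-Lipschitz. The dual norm is $|\cdot|_*$.

By Lemma 1 and the contraction principle, the system
$$\mu(s_i)=\sum_jM_{ij}\sigma(s_j)\tag{3.1}$$
has a unique solution $s(\xi)$. It is smooth, with $s_i=O(T)$ and $|\nabla s_i|\le e^{o(L)}$. Write $\mu_i,\sigma_i,\delta_i$ for the values at $s_i$. With $\kappa=8\pi(p-1)/(2-p)\ne0$, Lemma 1 gives
$$\mu_i=\sigma_0\ell_i+O(T^2/L),\qquad\sigma_i=\sigma_0\big(1+\kappa\ell_i/L+o(T/L)\big).\tag{3.2}$$

Define $\Psi(\xi)=\sum_i(E(s_0)-E(s_i))$. By the formula for $E'$ and (3.1),
$$\Psi=\frac12\sum_{i,j} M_{ij}\sigma_i\sigma_j-\sum_i\int_{s_0}^{s_i}\mu\sigma'\,ds.$$
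The $i$-th integral equals $\frac12\sigma_0^2\kappa\ell_i^2/L+o(T^2/L)$. Therefore
$$\Psi=\frac{\sigma_0^2}2\Big(\varphi+\frac\kappa L|\ell|^2\Big)+o(T^2/L),\qquad d\Psi=\frac12\sum_{i,j}\sigma_i\sigma_j\,dM_{ij}.\tag{3.3}$$
The second identity is exact, by (3.1).

Given a sequence of configurations, pass to a subsequence along which all ratios of the numbers $1$ and $|\xi_i-\xi_j|$ converge in $[0,\infty]$. For $|I|\ge2$ put
$$r_I=\frac{\max_{i,j\in I}|\xi_i-\xi_j|}{\min\big(1,\min_{i\in I,\,j\notin I}|\xi_i-\xi_j|\big)},\qquad t_I=-\log r_I.$$
Call $I$ a *cluster* if $r_I\to0$. Two clusters are nested or disjoint. Telescoping along the chain of clusters that contain $i$ and $j$ gives
$$-\log|\xi_i-\xi_j|=\sum_{\text{clusters }I\ni i,j}t_I+O(1).\tag{3.4}$$

**Lemma 2 (compactness).** *Consider a sequence with $L\to\infty$, $\xi\in\mathcal R$ and $|d\Psi(\xi)|_*\to0$.*

(a) *The points $\xi_i$ stay away from $\partial\Omega$.*

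(b) *Every cluster satisfies $q_I^2=|I|$.*

(c) *If $|d\Psi(\xi)|_*=o(T/L)$, then $T=O(\log L)$.*

*Proof.* (a) Suppose that $r=\min_i h(\xi_i)\to0$, and let $z\in\partial\Omega$ realise this distance. Along a subsequence, let $I$ be the set of $i$ with $|\xi_i-z|=O(r)$, the other ratios $|\xi_i-z|/r$ tending to infinity. Take $\dot\xi_i=\xi_i-z$ for $i\in I$, and $\dot\xi_i=0$ otherwise. This vector has bounded norm, because $r$ is minimal.

By the boundary blow-up, $dH(\xi_i,\xi_j)[\dot\xi]\to1/2\pi$ for $i,j\in I$. For $i\ne j$ this cancels the derivative of the logarithmic part of $G$. The terms with $i\in I$, $j\notin I$ tend to zero by (1.3). Hence $d\Psi[\dot\xi]\to16\pi|I|$, a contradiction.

(b) Fix $i_0\in I$. Take $\dot\xi_i=\xi_i-\xi_{i_0}$ for $i\in I$, and $\dot\xi_i=0$ otherwise. Again the norm is bounded. Define $V^I\in\mathbb R^m$ by $V^I_i=a_iq_I-1$ for $i\in I$ and $V_i^I=0$ otherwise. By (3.2) and (3.3),
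$$-4\pi\,d\Psi[\dot\xi]=\sum_{\substack{i,j\in I\\ i\ne j}}a_ia_j\sigma_i\sigma_j+O(r_I)=\sigma_0^2\Big(q_I^2-|I|+\frac{2\kappa}LV^I\cdot\ell\Big)+o(T/L)+O(r_I).\tag{3.5}$$
This proves (b).

(c) Suppose that $T/\log L\to\infty$ along a subsequence. By (3.4) we may assume $t_I/T\to\tau_I\ge0$ for every cluster, with some $\tau_I>0$. Also by (3.4),
$$2\pi\ell/T\to V:=\sum_I\tau_IV^I.$$
If $\tau_I>0$, then $r_I=o(1/L)$, so (3.5) and $\kappa\ne0$ give $V^I\cdot V=0$. Hence $|V|^2=0$.

Choose a minimal cluster $I$ with $\tau_I>0$. It contains both signs, since $q_I^2=|I|\ge2$. For $i\in I$ we have $0=V_i=\sum_{J\supseteq I}\tau_J(a_iq_J-1)$. Adding this equation for two indices of opposite sign gives $\sum_{J\supseteq I}\tau_J=0$, a contradiction. ∎

In particular, there is $c>0$ such that, for large $L$,
$$|d\Psi|_*\ge cL^{-1/3}\quad\text{on }\mathcal R\cap\{T\ge L^{2/3}/4\}.\tag{3.6}$$

**Lemma 3 (linking).** *Assume (A), (B) or (C). There are a compact set $\Sigma\subset\mathcal F$, a relatively closed set $\Lambda\subset\mathcal F$ and a complex rank one local system $\mathcal L$ on $\mathcal F$, all independent of $L$, with these properties:*

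- *the map $H_*(\Sigma;\mathcal L)\to H_*(\mathcal F,\mathcal F\setminus\Lambda;\mathcal L)$ is nonzero;*
- *$\Psi\le C$ on $\Lambda\cap\mathcal R$, with $C$ independent of $L$.*

*Proof.* Since $T=o(L)$, the bound on $\Psi$ follows from (3.3) whenever $\varphi\le C-cT$ on $\Lambda$. For $m=1$, take $\Sigma$ to be a point and $\Lambda=\Omega$, with constant coefficients.

*Case (A).* Put the origin in the interior of a hole, and let $\varpi(\xi)=(\xi_j/|\xi_j|)_j\in\mathbb T^m$. Let $\Sigma$ be a product of $m$ disjoint Jordan curves around the hole, and let $\Lambda=\varpi^{-1}((e^{2\pi ij/m})_j)$. The map $\varpi|_\Sigma$ has degree $\pm1$, so constant coefficients work. On $\Lambda$ the points are uniformly separated, so $2\pi\varphi\le C-T$.

*Cases (B) and (C), $m\ge2$.* Let $\mathcal M=\mathcal M_{0,m+1}$ be the space of $m$ distinct labelled points of $\mathbb C$ modulo complex affine maps. Let $\varpi:\mathcal F\to\mathcal M$ be the projection. Forgetting points one at a time shows that $\mathcal M$ has Euler characteristic $(-1)^m(m-2)!\ne0$.

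Choose real numbers $\epsilon_{ij}$, $i<j$, with total sum zero and with $\sum_{i<j\in I}\epsilon_{ij}\notin\mathbb Z$ for $2\le|I|<m$. The multivalued function $\prod(\xi_i-\xi_j)^{\epsilon_{ij}}$ defines a local system $\mathcal L_0$ on $\mathcal M$.

The boundary of the Deligne–Mumford compactification of $\mathcal M$ is a normal crossing divisor, with components indexed by these sets $I$. The monodromy around each component is nontrivial. Hence every boundary point has small neighbourhoods whose traces on $\mathcal M$ are $\mathcal L_0$-acyclic homotopy tori. It follows, as usual, that the map from $H_*(\mathcal M;\mathcal L_0)$ to locally finite homology is an isomorphism (see [Ko, AK]). The latter group equals $H_*(\mathcal M,\mathcal M\setminus\mathcal M_1;\mathcal L_0)$ for a suitable compact set $\mathcal M_1$. The former is nonzero because the Euler characteristic is nonzero.

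Take a cycle representing a nonzero class. Normalise its configurations by $\xi_1=0$, $\xi_2=1$, and place them in a small disc of $\Omega$ by one fixed similarity. Let $\Sigma$ be the resulting support, $\Lambda=\varpi^{-1}(\mathcal M_1)$ and $\mathcal L=\varpi^*\mathcal L_0$. This gives the homological claim.

On $\Lambda$ all mutual distances are comparable to $r=|\xi_1-\xi_2|$. If $\min h(\xi_i)\le r$, then (1.3) gives $G(\xi_i,\xi_j)=O(1)$, and so $2\pi\varphi\le C-T$.

Otherwise all $h(\xi_i)$ are comparable to a number $h_0\ge r$. Then $\log r=-T+O(1)$, and
$$2\pi\ell_i=-T+a_iq\log(h_0/r)+O(1),\qquad0\le\log(h_0/r)\le T+C.$$
Thus $2\pi\varphi\le C-(m-q^2)T$, which settles (B). In case (C) we get $\varphi\le C$. Some index has $a_iq<0$, so $|\ell|^2\ge cT^2-C$. Since $\kappa<0$, (3.3) again gives $\Psi\le C$. ∎

## 4. Approximate solutions

Let $\mathcal H=H^1_0(\Omega)$, with norm $\|\phi\|=\|\nabla\phi\|_2$. Derivatives of functionals are identified with gradients. Put $J_0(v)=\frac12\|v\|^2-\int F_0(v)$, and for $\xi\in\mathcal R$ set
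$$B_i=B_{s_i}(\cdot-\xi_i),\qquad P_i=B_i-\mu_i+\sigma_iH(\cdot,\xi_i),\qquad U=\sum a_iP_i .$$
Call $D_{r_*}(\xi_i)$ the $i$-th *core*. Outside it, $P_i=\sigma_iG(\cdot,\xi_i)$.

On the $i$-th core, $a_iU=B_i+e_i$, where $e_i$ is harmonic and $|\nabla e_i|\le C/d$. By (3.1), $e_i(\xi_i)=0$, so $e_i$ is negligible there. Outside the cores, $|U|\le\theta L/4+o(L)$ by the maximum principle.

Let $\omega=\sum\delta_i^{-2}(1+|x-\xi_i|/\delta_i)^{-2-\nu}$. By (2.3), $F(\max(|U|,\theta L))\le C\omega$. Apply Hölder's inequality with $\omega\in L^r$, where $r>1$ is arbitrarily close to $1$, and then the Sobolev and Trudinger inequalities. This gives
$$\int\omega\,e^{\phi^2}|\phi_1\cdots\phi_j|\le e^{o(L)}\|\phi_1\|\cdots\|\phi_j\|\qquad(j\le3,\ \|\phi\|\le1/L).\tag{4.1}$$

Put $W_i=f'(B_i)$, $W=\sum W_i$ and $\mathcal A=\mathrm{Id}-(-\Delta)^{-1}W$. By (2.1) and (4.1), the quantities
$$J_0(U)-mE(s_0)+\Psi,\qquad\|J_0'(U)\|,\qquad\|J_0''(U)-\mathcal A\|\tag{4.2}$$
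are negligible. Also $\|J_0'''(U+\phi)\|\le e^{o(L)}$ for $\|\phi\|\le1/L$.

For $j=1,2$ let $z_{ij}=\delta_iW_i\partial_jB_i$, and
$$Z_{ij}=(-\Delta)^{-1}z_{ij}=\delta_i\big(\partial_jB_i-\sigma_i\partial_{y_j}H(\cdot,\xi_i)\big).$$
Up to negligible errors, $Z_{ij}$ equals $\delta_i\partial_jB_i$ on the $i$-th core and $0$ on the other cores. So $\mathcal AZ_{ij}$ is negligible. The Gram matrix of the $Z_{ij}$ tends to $c_*\mathrm{Id}$, where $c_*=\int8e^{w_0}(\partial_1w_0)^2>0$.

Let $K_\xi$ be the span of the $Z_{ij}$, let $\Pi$ be the orthogonal projection onto it, and put $A_\xi=\Pi+\Pi^\perp\mathcal A\Pi^\perp$. This is a self-adjoint compact perturbation of the identity, smooth in $\xi$.

**Lemma 4.** *For large $L$, $\|A_\xi\phi\|\ge L^{-3}\|\phi\|$.*

*Proof.* Otherwise there is a sequence with $\phi\perp K_\xi$, $\|\phi\|=1$ and $\|\mathcal A\phi\|\le2L^{-3}$. Put $n_i=\int W_i\phi$.

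Test first with $(-\Delta)^{-1}(W_iY_i)=Y_i-\mu_i'+\sigma_i'H(\cdot,\xi_i)$, where $Y_i=\partial_sB_i$. This function has bounded norm, and we obtain
$$\mu_i'n_i-\sigma_i'\sum_ja_ia_jM_{ij}n_j=O(L^{-3}).$$
Since $\mu_i'\to p-2$ and $\sigma_i'M_{ij}\to0$, it follows that $n_i=O(L^{-3})$.

Test next with $P_i$, which has norm $O(\sqrt L)$. Up to constants of size $O(L)$ and negligible errors, $P_i$ equals $B_i-B_i(\xi_i)$ on the $i$-th core and $0$ on the others. Hence
$$\int\big[f(B_i)-W_i(B_i-B_i(\xi_i))\big]\phi=O(L^{-2}).\tag{4.3}$$

Extend $\phi$ by zero and let $\phi_i(y)=\phi(\xi_i+\delta_iy)$. By the weighted Poincaré inequality, $\phi_i$ minus its mean on $D_1$ is bounded in $L^2((1+|y|)^{-2-\epsilon}dy)$ for every $\epsilon>0$. The mean is bounded too, because $n_i\to0$ and $\int W_i\to8\pi$. So a subsequence of $\phi_i$ converges strongly in these weighted spaces.

The limit has finite Dirichlet integral and solves $-\Delta\psi=8e^{w_0}\psi$. By stereographic projection it is a first spherical harmonic, that is, a combination of $Y_0,\partial_1w_0,\partial_2w_0$. Orthogonality to $K_\xi$ removes the last two. Equations (4.3) and (2.2) remove $Y_0$. Hence $\int W\phi^2\to0$, so $\langle\mathcal A\phi,\phi\rangle\to1$, a contradiction. ∎

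## 5. An estimate for the Hopf differential

Let $p_1=p$ if $0<p<1$, and $p_1=1$ otherwise. A $W^{2,\infty}$ solution of $-\Delta v=K(x)\Phi'(v)+g$ satisfies
$$\partial_{\bar z}(v_z^2)=-\tfrac12K\,\partial_z[\Phi(v)]-\tfrac12g\,v_z.\tag{5.1}$$
This identity does not involve $\Phi'$, which is why it is useful here.

**Lemma 5.** *Let $v\in C^1(D_2)$ satisfy (5.1) in distributions, with $K$ Lipschitz. Assume $\|\nabla v\|_2+\|g\|_4\le\Theta$ with $\Theta\ge2$. Assume also $\|\Phi\|_{C^{0,p_1}}\le\epsilon\le1$ on the range of $v$. Then $\|\nabla v\|_{L^4(D_{3/2})}\le C\Theta$. If $g=0$, then also*
$$\|\nabla v\|_{C^{0,p_1/4}(D_1)}\le C\Theta,\qquad\|\Delta v\|^2_{H^{-1}(D_{1/2})}\le C\epsilon\Theta\log(\Theta/\epsilon).$$
*The constant depends only on $p_1$ and $\|K\|_{C^{0,1}}$.*

*Proof.* Write $K\partial_z[\Phi(v)]=\partial_z[K\Phi(v)]-\Phi(v)\partial_zK$. Multiply $K\Phi(v)$, $\Phi(v)\partial_zK$ and $gv_z$ by a cutoff, and apply the Beurling transform to the first and the Cauchy transform to the other two. Where the cutoff equals $1$, we get $v_z^2=Q+\mathcal E$ with $Q$ holomorphic.

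Since $\|gv_z\|_{4/3}\le\Theta^2$, we have $\|\mathcal E\|_2+\|Q\|_1\le C\Theta^2$. Interior estimates for $Q$ give the $L^4$ bound.

Now let $g=0$. By Morrey's inequality, $\|\Phi(v)\|_{C^{0,p_1/2}(D_{3/2})}\le C\epsilon\Theta$. Repeat the decomposition with a smaller cutoff. On $D_1$ it gives $\|\mathcal E\|_{C^{0,p_1/2}}\le C\epsilon\Theta$ and $\|Q\|_{C^1}\le C\Theta^2$. On a convex set, a continuous square root of a $C^{0,\alpha}$ function is $C^{0,\alpha/2}$, with the corresponding bound. This proves the Hölder estimate.

Choose $\tau=C\epsilon\Theta$ with $|\mathcal E|\le\tau/10$ on $D_1$. On $\{|Q|>\tau\}$, the function $v_z(1+\mathcal E/Q)^{-1/2}$ is a continuous square root of $Q$, and so is holomorphic. Multiply it by $\zeta_1(|Q|/\tau)$, where $\zeta_1$ is a cutoff vanishing below $2$ and equal to $1$ above $3$. Extend the product by zero and call it $\psi$. Then $|v_z-\psi|\le C\sqrt\tau$, and
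$$|\partial_{\bar z}\psi|^2\le C\tau^{-1}|Q'|^2\mathbf 1_{\{|Q|\le3\tau\}}\le C\tau\,\Delta\log(1+|Q|^2/\tau^2).$$
Integrating against a cutoff gives $\int_{D_{1/2}}|\partial_{\bar z}\psi|^2\le C\tau\log(\Theta/\epsilon)$. Since $\Delta v=4\partial_{\bar z}\psi+4\partial_{\bar z}(v_z-\psi)$, the last estimate follows. ∎

The lemma applies up to $\partial\Omega$ to solutions with zero boundary values, provided $\Phi$ is even. Flatten the boundary by a local conformal map and reflect $v$ oddly. The evenly reflected conformal factor is a Lipschitz coefficient $K$.

## 6. The regularised equation

For $0<\eta\le1$ let $n_\eta$ be smooth, even, positive and convex, with $n_\eta(t)=|t|$ for $|t|\ge\eta$. Put
$$F^\eta=F\circ n_\eta,\qquad\Phi=F^\eta-F_0,\qquad R(v)=\int\Phi(v),\qquad J=J_0-R.$$
Then $J$ is smooth on $\mathcal H$. The quantities $\|\Phi\|_{C^{0,p_1}}$ and $\sup_{|t|\ge1}|\Phi'(t)|$ are negligible, uniformly in $\eta$.

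We cut $J$ off to a function that is quadratic at infinity in the correction $\phi$, as in the theory of generating functions. Let $\rho=e^{-c_0L}$, where $c_0>0$ is a small constant. Let $\chi:[0,\infty)\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. On $\mathcal R\times\mathcal H$ define
$$N(\xi,\phi)=J(U+\phi)-mE(s_0)+\Psi(\xi)-\tfrac12\langle\mathcal A\phi,\phi\rangle,$$
$$S(\xi,\phi)=-\Psi(\xi)+\tfrac12\langle A_\xi\phi,\phi\rangle+\chi(\|\phi\|^2/\rho^2)\,N(\xi,\Pi^\perp\phi).$$
If $\phi\perp K_\xi$ and $\|\phi\|\le\rho$, then $S=J(U+\phi)-mE(s_0)$. For $c_0$ small, (4.2) and Taylor's formula give
$$|N|\le e^{o(L)}\rho^3,\qquad\|\nabla_\phi N+R'(U+\phi)\|\le e^{o(L)}\rho^2\qquad(\|\phi\|\le2\rho).\tag{6.1}$$

**Lemma 6.** *Suppose $\nabla_\phi S(\xi,\phi)=0$, and put $v=U+\phi$. For large $L$, uniformly in $\eta$:*

(a) *$\phi\perp K_\xi$, $\|\phi\|\le\rho/2$, and $\|\phi\|_\infty$ is negligible;*

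(b) *$|d_\xi S+d\Psi|_*$ is negligible;*

(c) *if also $d_\xi S=0$, then $J'(v)=0$.*

*Proof.* Lemma 4 gives $\|\phi\|<2\rho$. With $\tau=2\rho^{-2}\chi'N=O(e^{o(L)}\rho)$, the equation reads
$$A_\xi\phi+\tau\phi+\chi\,\Pi^\perp\nabla_\phi N=0.\tag{6.2}$$
Applying $\Pi$ gives $\Pi\phi=0$. Thus, for some numbers $c_{ij}$,
$$-\Delta v=\frac{\chi}{1+\tau}\Phi'(v)+g_0+\sum c_{ij}z_{ij},\tag{6.3}$$
where $(1+\tau)g_0=\chi f(v)+(1-\chi)W\phi-(1+\tau-\chi)\Delta U$. In particular $v$ is smooth, and $\|g_0\|_4\le e^{CL}$.

For a velocity $\dot\xi$, let $X$ be a smooth vector field equal to $\dot\xi_i$ on $D_{d/4}(\xi_i)$ and supported in $\bigcup D_{d/3}(\xi_i)$, with $|X|+d|\nabla X|\le C|\dot\xi|$. Since $\|z_{ij}\|_2\le C/\delta_i$ and $\|\phi\|\to0$,
$$\int z_{ij}\,X\cdot\nabla v=a_i\delta_i^{-1}\big(c_*\dot\xi_{ij}+o(|\dot\xi_i|)\big).\tag{6.4}$$

*Step 1: the uniform bound.* Test (6.3) with $X\cdot\nabla v$, taking $\dot\xi_{ij}=a_ic_{ij}$. Integrate by parts in the terms containing $\Delta v$ and $\Phi'(v)$. By (6.4), $|c_{ij}|\le e^{CL}$.

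Lemma 5, applied in finitely many fixed charts, gives $\|\nabla v\|_4\le e^{CL}$. Hence $\|\phi\|_{C^{0,1/2}}\le e^{CL}$. The mean of $\phi$ on a disc of small radius $r$ is $O(\|\phi\|\sqrt{\log(1/r)})$. Taking $r=e^{-C'L}$ with $C'$ large, as in the Brezis–Gallouët inequality, we get $\|\phi\|_\infty\le C\sqrt L\rho$.

*Step 2: the cutoff is inactive.* By Step 1, $f(v)=0$ outside the cores. So there $-\Delta v=\frac\chi{1+\tau}\Phi'(v)$.

Let $r_1=e^{-L^{3/4}}$. On $D_{2r_1}(\xi_i)$ we have $a_iv\ge3L^{3/4}-CT\ge1$, so $\Phi'(v)$ is negligible on these discs. Cover $\overline\Omega\setminus\bigcup D_{r_1}(\xi_i)$ by $e^{o(L)}$ interior or boundary charts of size comparable to $r_1$ that avoid the cores. After rescaling, Lemma 5 applies in each chart with $g=0$, $\Theta=C\sqrt L$ and negligible $\epsilon$.

A partition of unity now gives $\|\chi R'(v)\|\le e^{-cL}$, with $c$ independent of $c_0$. We take $c_0<c/2$. Then (6.1), (6.2) and Lemma 4 give $\|\phi\|\le e^{o(L)}\rho^2\le\rho/2$. This proves (a). It follows that $\chi=1$, $\tau=0$ and $J'(v)=\sum c_{ij}Z_{ij}$. The $c_{ij}$ are negligible, because $J_0'(v)$ and $R'(v)$ are.

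*Step 3: the derivative in $\xi$.* Take a path $\xi(t)$ with $|\dot\xi|\le C$, and put $v(t)=U_{\xi(t)}+\Pi^\perp_{\xi(t)}\phi$. Since $\nabla_\phi S=0$, we have $d_\xi S[\dot\xi]=\langle J'(v),\dot v\rangle$.

Let $\mathcal D=\partial_t+X\cdot\nabla$. Differentiating the orthogonality relations gives
$$\int z_{ij}\mathcal Dv=\int z_{ij}\mathcal DU-\int\phi\,\mathcal Dz_{ij}.$$
On the $i$-th core, $\mathcal D$ removes the translation of the bubble. Thus $a_i\mathcal DU=\dot s_iY_i+\mathcal De_i=O(e^{o(L)})$, and $|\mathcal Dz_{ij}|=|\dot s_i\,\partial_sz_{ij}|\le e^{o(L)}\omega$. Therefore
$$d_\xi S[\dot\xi]=-\langle J'(v),X\cdot\nabla v\rangle+O\big(e^{o(L)}|\dot\xi|\max|c_{ij}|\big).\tag{6.5}$$

The first term on the right equals
$$\int\Big[\big(\tfrac12|\nabla v|^2-F^\eta(v)\big)\operatorname{div}X-\nabla v\cdot(\nabla X)\nabla v\Big].$$
Since $\nabla X$ vanishes on the cores, we can drop $F^\eta(v)$ and replace $v$ by $U$, with negligible error. By radial symmetry, the mean value property and (3.3), what remains is
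$$\int\Delta U\,X\cdot\nabla U=-\sum_i\sigma_i\,\dot\xi_i\cdot\nabla e_i(\xi_i)=-d\Psi[\dot\xi].$$
Since $|\dot\xi|\le C|\dot\xi|_\xi$, this proves (b).

If $d_\xi S=0$, take $\dot\xi_{ij}=a_ic_{ij}$ in (6.4) and (6.5). This gives $\sum\delta_i^{-1}c_{ij}^2\le e^{o(L)}\sum c_{ij}^2$. So all $c_{ij}$ vanish, which proves (c). ∎

**Proposition 7.** *Assume (A), (B) or (C). For large $L$ and every $\eta$, the function $S$ has a critical point over the compact set $\mathcal R'=\{T\le L^{2/3}/2\}$.*

*Proof.* For large $L$, the set $\Sigma$ lies in one component of $\mathcal R$, and we work on that component. Let $\mathcal H^\pm$ be the positive and negative spectral bundles of $A_\xi$. The bundle $\mathcal H^-$ has finite rank. Let $\mathbb D$ and $\mathbb S$ be its disc and sphere bundles of radius $L^2$ over $\Sigma$. Let $\Lambda^+$ be the restriction of $\mathcal H^+$ to $\Lambda$.

By Lemmas 3 and 4 and (6.1), there is $C_1$, independent of $L$ and $\eta$, such that
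$$S\ge-C_1\text{ on }\Lambda^+,\qquad S\le C_1\text{ on }\mathbb D,\qquad S<-C_1\text{ on }\mathbb S.$$

Regard $\Lambda\cap\mathcal R$ as a subset of the zero section of $\mathcal H^-$. Use the Thom isomorphism, with $\mathcal L$ twisted by the orientation system of $\mathcal H^-$. By Lemma 3, the inclusion $(\mathbb D,\mathbb S)\to(\mathcal H^-,\mathcal H^-\setminus\Lambda)$ is nonzero in homology. The preimage of $\Lambda$ under the projection onto $\mathcal H^-$ is $\Lambda^+$. Hence no deformation in $\mathcal R\times\mathcal H$ along which $S$ decreases can take $\mathbb D$ into $\{S<-C_1\}$.

Suppose that $S$ has no critical point over $\mathcal R'$. We construct such a deformation.

The gradient $\nabla_\phi S$ equals $A_\xi\phi$ for $\|\phi\|\ge2\rho$, and it is always $(1+\tau)\phi$ plus a compact map. So, for fixed $L$ and $\eta$, every sequence over $\mathcal R'$ with $\nabla_\phi S\to0$ has a convergent subsequence. By Lemma 6(b), there is $\epsilon\in(0,1)$ such that, over $\mathcal R'$,
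$$\|\nabla_\phi S\|\le\epsilon\quad\Longrightarrow\quad|d_\xi S|_*\ge\epsilon\ \text{ and }\ |d_\xi S+d\Psi|_*\le1/L.$$
Put $\Gamma^2=|d_\xi S|_*^2+\epsilon^{-2}\|\nabla_\phi S\|^2$. Then $\Gamma\ge\epsilon$. By (3.6), also $\Gamma\ge cL^{-1/3}$ where $T\ge L^{2/3}/4$, with $c$ independent of $\epsilon$.

Consider the flow
$$\dot\xi=-\Gamma^{-2}\operatorname{grad}_\xi S,\qquad\dot\phi=-\Gamma^{-2}\epsilon^{-2}\nabla_\phi S.$$
It has bounded speed, $\dot S=-1$ and $|\dot T|\le1/\Gamma$. In time $2C_1+1$, a trajectory starting in $\mathbb D$ reaches at most
$$T=L^{2/3}/4+CL^{1/3}<L^{2/3}/2.$$
So the flow exists for this time and takes $\mathbb D$ into $\{S<-C_1\}$, a contradiction. ∎

## 7. Removing the regularisation

Fix a large $L$. Lemma 6 and Proposition 7 give solutions $v_\eta=U_{\xi_\eta}+\phi_\eta$ of $-\Delta v_\eta=(F^\eta)'(v_\eta)$. They are bounded in $C^{1,p_1/4}(\overline\Omega)$. This follows from Lemma 5 in the charts of Step 2 above, and from standard estimates on the discs $D_{2r_1}(\xi_i)$.

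Along a sequence $\eta\to0$, they converge in $C^1(\overline\Omega)$ to $v=U_\xi+\phi$, where $\xi\in\mathcal R'$ and
$$\|\phi\|+\|\phi\|_\infty+|d\Psi(\xi)|_*\ \text{ is negligible}.\tag{7.1}$$
If $p>1$ or $p=0$, then $F\in C^1$ and $v$ solves (1.2). The other case needs an argument.

**Proposition 8.** *If $0<p<1$, then $|v|^{p-1}\in L^1_{loc}(\Omega)$ and $v$ solves (1.2).*

*Proof.* Constants may now depend on $L$. We have $|(F^\eta)'(t)|\le C|t|^{p-1}$ on bounded sets. Near a zero of $v$ with $\nabla v\ne0$, the functions $(F^\eta)'(v_\eta)$ are therefore bounded in some $L^r$ with $r>1$. So the equation holds outside the set $\mathcal S=\{v=0,\ \nabla v=0\}$.

Put $\widetilde F=F-F(0)$. Three identities pass to the limit in all of $\Omega$: identity (5.1) with $K=1$, $g=0$ and potential $\widetilde F$; Pohozaev's identity; and
$$\Delta(v^2/2)=|\nabla v|^2-vF'(v).\tag{7.2}$$
Near $t=0$ we have $\widetilde F(t)=\frac{c_1}p|t|^p(1+O(|t|^p))$ with $c_1>0$, and $tF'(t)=p\widetilde F(t)(1+O(|t|^p))$.

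Take a point of $\mathcal S\cap\Omega$ as the origin, and put $\alpha=2/(2-p)\in(1,2)$.

*Step 1: $|v(x)|\le C|x|^\alpha$.* Let $Q(r)=r^{-\alpha}\sup_{D_r}|v|$ for $r\le r_0$. If $Q$ is unbounded, choose $r_n\to0$ with $Q(r_n)=\max_{[r_n,r_0]}Q\to\infty$. The functions $v(r_nx)/(r_n^\alpha Q(r_n))$ are bounded by $\max(1,|x|)^\alpha$, and their modulus has supremum $1$ on $D_1$. Their rescaled potentials are $O(Q(r_n)^{p-2})$ in $C^{0,p}_{loc}$.

By (7.2) and Lemma 5, a subsequence converges in $C^1_{loc}$ to a nonzero harmonic function. It has subquadratic growth and vanishes at $0$ together with its gradient. This is impossible.

The same estimates now show that the functions $r^{-\alpha}v(r\,\cdot)$ are bounded in $C^{1,p/4}_{loc}$. Call their limits as $r\to0$ *blow-ups*.

*Step 2: blow-ups are homogeneous.* Use coordinates $t=\log r$ and $\vartheta$. Put $I(t)=\int v^2d\vartheta$ and $P(t)=\int_{D_r}\widetilde F(v)$. Pohozaev's identity reads $\int(v_t^2-v_\vartheta^2)d\vartheta=4P-2P'$. With (7.2), this gives
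$$I''=4\int v_t^2\,d\vartheta+\big(4/\alpha+O(e^{pt})\big)P'-8P.\tag{7.3}$$
Put $V=e^{-\alpha t}v$, $\hat I=e^{-2\alpha t}I$, $\hat P=e^{-2\alpha t}P$, and $g=e^{-2\alpha t}P'\asymp\int|V|^pd\vartheta$. The function $\mathcal W=\hat I'-\frac4\alpha\hat P$ is bounded near $-\infty$, and (7.3) becomes
$$\mathcal W'=4\int V_t^2\,d\vartheta+O(e^{pt})g.$$
Hence $\mathcal W(-\infty)$ exists, and $\int V_t^2d\vartheta$ is integrable near $-\infty$. So every blow-up $v_*$ is $\alpha$-homogeneous, and $\mathcal W(-\infty)=-\frac{4c_1}{\alpha p}\int_{D_1}|v_*|^p$. Thus either all blow-ups vanish or none does.

*Step 3: if they vanish, then $v\equiv0$ near $0$.* In this case $\mathcal W(-\infty)=\hat I(-\infty)=0$. Also $\hat I\le o(1)g$, since $V\to0$ uniformly. We have
$$\hat I'(t)\ge\int_{-\infty}^t\Big[\frac4\alpha e^{-2\alpha(t-s)}-Ce^{ps}\Big]g(s)\,ds.$$
Integrate, and use $e^{ps}(t-s)\le Ce^{pt}\min(t-s,1)$. With $y(t)=\int_{-\infty}^tg$, we obtain $\hat I(t)\ge c\,y(t-1)$ near $-\infty$. Therefore
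$$c\,y(t-2)\le\int_{t-1}^t\hat I\le o(1)\,y(t).$$
So $y$ decays faster than every exponential as $t\to-\infty$. The same follows for $\int_{t-1}^tI$, and for $P$ because $\hat P\le y$.

Fix $t_0$ such that the coefficient of $P'$ in (7.3) is at least $2/\alpha$ for $t\le t_0$. For $k\ge4\alpha$ put $\mathcal W_k=(e^{-kt}I)'-\frac2\alpha e^{-kt}P$. Then
$$e^{kt}\mathcal W_k'\ge4\int(v_t-kv/2)^2d\vartheta+(2k/\alpha-8)P\ge0\qquad(t\le t_0).$$
If $\mathcal W_k$ were negative at some $t\le t_0$, then $e^{-kt}I$ would tend to $+\infty$ as $t\to-\infty$, contradicting the decay. Hence $I'\ge kI$ on $(-\infty,t_0]$ for all large $k$. This forces $I=0$ there.

*Step 4: nonzero blow-ups.* Write $v_*=r^\alpha\psi(\vartheta)$, with $\psi\in C^1$. Where $\psi\ne0$, we have $\psi''+\alpha^2\psi+c_1|\psi|^{p-2}\psi=0$. The continuous function $\psi'^2+\alpha^2\psi^2+\frac{2c_1}p|\psi|^p$ is locally constant where it is positive, because the zeros of $\psi$ there are simple. So it is a positive constant.

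By compactness of the set of blow-ups, $|v|+|x||\nabla v|\ge c|x|^\alpha$ near $0$. Thus $0$ is isolated in $\mathcal S$. With the uniform $C^{1,p/4}$ bound on the rescalings, this also gives
$$\int_{D_r\setminus D_{r/2}}|v|^{p-1}\le Cr^{2+\alpha(p-1)}=Cr^\alpha .$$
Hence $|v|^{p-1}$ is integrable near $0$.

*Conclusion.* By Steps 3 and 4, the interior of $\{v=0\}$ is closed in $\Omega$. It is empty, since $v\not\equiv0$. So Step 4 applies at every point of $\mathcal S\cap\Omega$. These points are isolated, and they are removable because $\nabla v$ is bounded. ∎

## 8. Proofs of the theorems

### Theorem 1

Let $v=U+\phi$ be the solution just constructed.

**(i)** By (7.1) and Lemma 2, the centres stay away from $\partial\Omega$ and $T=O(\log L)$. Hence $s_i=O(\log L)$. The remaining claims follow from Lemma 1, (7.1) and dominated convergence.

**(ii)** The centres tending to $x_j$ form a singleton or a cluster. By Lemma 2(b), their number is $q_j^2$. Translating them together in (3.3) and passing to the limit shows that $(x_j)$ is critical. Away from the $x_j$, we have $v\to v_0$ uniformly, with bounded Dirichlet integral. Lemma 5, applied to $v_\eta$ in fixed charts, upgrades this to $C^1$ convergence.

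**(iii)** Let $\bar b_i$ be the mean $\langle b\rangle$ at $s=s_i$. The definition of $\beta_\lambda$ can be rewritten as
$$\beta_\lambda=\frac12\Big(\int(F(v)-F(0))\Big)^{\frac{2-p}p}\Big(\frac1L\int vF'(v)\Big)^{\frac{2(p-1)}p}.$$
By (7.1) and Lemma 1(c), the two brackets are $\sum\sigma_i^2/8\pi$ and $\sum\sigma_i\bar b_i$, up to negligible errors.

The variance of $b$ is $(4+o(1))L^{-2}$, and its third absolute central moment is $O(L^{-3})$. Expanding $8\pi\langle b^{1-p}\rangle$ gives
$$\sigma_i=8\pi\bar b_i^{1-p}\big(1+(2p(p-1)+o(1))L^{-2}\big).$$
Put $y_i=\log\bar b_i$. Then
$$\frac{\beta_\lambda}{4\pi m}=\Big(1+\frac{4(p-1)+o(1)}{L^2}\Big)\Big(\frac1m\sum e^{(2-2p)y_i}\Big)^{\frac{2-p}p}\Big(\frac1m\sum e^{(2-p)y_i}\Big)^{\frac{2(p-1)}p}.$$
The mean of the $y_i$ cancels between the last two factors. Their product is $1+((2-p)(p-1)+o(1))\operatorname{Var}y$.

Now $\bar b_i=1+(s_i-2+o(1))/L$. By (3.2), $\mu'\to p-2$ and $T=O(\log L)$,
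$$L(y_i-y_j)=-\frac{8\pi+o(1)}{2-p}(\ell_i-\ell_j)+o(1).$$
Substitution gives (iii).

**(iv)** If $q=0$, then $\partial_\nu v_0$ has zero mean on $\partial\Omega$. It is not identically zero, by uniqueness for the Cauchy problem and because $q_j\ne0$. So it changes sign, and by (ii) so does $\partial_\nu v$ for small $\lambda$. Every thin collar of $\partial\Omega$ is connected, and hence contains a zero of $v$. ∎

### Theorem 2

Pohozaev's identity holds for our solutions, by mollification, since $v\in C^1(\overline\Omega)$ and $F'(v)\in L^1_{loc}$. In the unit disc it reads
$$\int_{\partial\Omega}(\partial_\nu v)^2=4\int_\Omega(F(v)-F(0)).$$
In the limit we obtain
$$\int_{\partial\Omega}(\partial_\nu v_0)^2=32\pi m,\qquad\int_{\partial\Omega}\partial_\nu v_0=-8\pi q.\tag{8.1}$$
The Cauchy–Schwarz inequality gives $q^2\le m$. If equality holds, $\partial_\nu v_0$ is constant. Then $v_0=8\pi qG(\cdot,0)$ by uniqueness for the Cauchy problem. Since all $q_j$ are nonzero, the only limit point is $0$.

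Now let $\xi$ be a critical point of $\varphi$, and put $v_0=8\pi\sum a_iG(\cdot,\xi_i)$. The field $(x\cdot\nabla v_0)\nabla v_0-\frac12|\nabla v_0|^2x$ is divergence free away from the poles. Its flux around each pole is $16\pi$, because the regular part of $v_0$ has zero gradient there. So (8.1) holds again. If $q^2=m$, then $v_0$ has only one pole, and $m=1$. ∎

### Theorem 3

Take $p=0$. Then $\kappa<0$, so case (C) is available, and the proofs of (i), (ii) and (iv) apply unchanged. The function
$$u=(e^{L/2}L^{1-L})^{1/(L-2)}\,v=(\sqrt e+o(1))\,v/L$$
solves $-\Delta u=|u|^{L-2}u$. Since $\|v\|^2=(8\pi m+o(1))L$, we get $L\int|\nabla u|^2\to8\pi em$. The proof of Theorem 2 also applies to $p=0$, which justifies the statement about the cluster with $k=3$ in the disc. ∎
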